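\documentclass[11pt,leqno]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ee}{\mathbb E}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof That Oblivious Apportionment\\ Incurs Quadratic Envy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the seats of a legislature are rounded by lottery, a party can end up with fewer seats than a rival that won fewer votes. La Commare, Tucker-Foltz, and Verdugo call this \emph{envy}. They show that every rule that looks only at the fractional parts of the $n$ quotas creates $\Omega(n^2)$ envious pairs in expectation, against one fixed distribution over instances that all admit an envy-free lottery.

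We give a three-paragraph proof of this theorem. The parties come in pairs whose fractional parts sum to one, and a coin flip for each pair sets their integer parts. One random threshold then gives an envy-free lottery, and a pigeonhole count gives the lower bound. The constant improves from $1/259200$ to $1/48-o(1)$, and a finer count on the same construction reaches $1/16-o(1)$, which is optimal. We also give short proofs of the same authors' theorems on single-floor instances and on minimizing envy in polynomial time.
\end{abstract}

\section{Introduction}\label{secIntro}

How much does a rounding rule need to know about the numbers it rounds? Suppose a party's votes entitle it to $2.6$ seats. In randomized apportionment, introduced by Grimmett~\cite{Grimmett}, it receives two seats for certain and a third with probability $0.6$, and the draws for different parties are coordinated so that the house is exactly filled. The integer part $2$ seems irrelevant to the lottery, and standard methods disregard it. Such methods are called \emph{oblivious}.

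La Commare, Tucker-Foltz, and Verdugo~\cite{LTV} showed that the integer part matters a great deal. Say that a party \emph{envies} another if it has more votes and gets fewer seats. They proved that every oblivious rule can be forced to make a constant fraction of all pairs envious, on instances where some lottery avoids envy altogether. The purpose of this paper is to give a simple proof of that theorem.

\subsection{Example}\label{subExample}

Table~\ref{tabExample} shows two elections, each with four parties and eight seats. In both, the fractional parts are $0.2, 0.4, 0.6, 0.8$, so two parties must be rounded up. Call parties $1$ and $4$ partners, and likewise parties $2$ and $3$. The fractional parts of two partners sum to one, and their integer parts are $1$ and $2$ in some order.

Draw $U$ uniformly from $[0,1]$. Round up each party with integer part $1$ if its fractional part exceeds $U$, and otherwise round up its partner. In both elections this gives the correct probabilities and causes no envy.

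\begin{table}[h]
\centering
\begin{tabular}{cccccc}
\toprule
 & & \multicolumn{4}{c}{Parties rounded up when $U$ lies in}\\
Election & Entitlements & $[0,0.2)$ & $[0.2,0.4)$ & $[0.4,0.6)$ & $[0.6,1]$\\
\midrule
A & $(1.2,\,1.4,\,2.6,\,2.8)$ & $\{1,2\}$ & $\{2,4\}$ & $\{3,4\}$ & $\{3,4\}$\\
B & $(1.2,\,2.4,\,1.6,\,2.8)$ & $\{1,3\}$ & $\{3,4\}$ & $\{3,4\}$ & $\{2,4\}$\\
\bottomrule
\end{tabular}
\caption{Envy-free lotteries for two elections with the same fractional parts.}
\label{tabExample}
\end{table}

An oblivious rule cannot do as well. Whenever it rounds up party $1$, avoiding envy requires it to round up party $2$ in election A and party $3$ in election B. But it has only one seat left, and it cannot tell the elections apart. Our proof is this example with $n/2$ pairs of partners.

\subsection{Our Contributions and Technical Overview}\label{subContributions}

After fixing notation in Section~\ref{secPrelim}, we prove the lower bound of \cite[Section~4.1]{LTV} in Section~\ref{subLower}. We keep its full strength: the quotas are distinct, every instance has an exactly proportional envy-free lottery, and a single distribution defeats all oblivious rules. The proof uses nothing beyond the definitions and linearity of expectation.

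The plan of hiding a random split into two groups behind fixed fractional parts comes from~\cite{LTV}. There, $n/2$ parties have fractional parts just below $1/2$ and are split uniformly into two equal groups, while $n/2$ auxiliary parties make the total an integer. The envy-free lottery mixes these two groups with four indexed families of correcting sets. The lower bound then follows from a sequence of tail estimates, for the selected set and for its intersections with the random groups.

We simplify both halves. Making the two groups mirror images of each other removes the auxiliary parties and all the correcting sets. Counting envy one party at a time removes the tail estimates.

The rest of the paper is not needed for this proof. In Section~\ref{subTight} we show that the worst-case cost of obliviousness is $(1/16-o(1))n^2$, and recover the single-floor formula of~\cite{LTV} along the way. In Section~\ref{secFlow} we obtain their envy-minimization theorem from one linear program of polynomial size, with no duality or separation oracle.

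\subsection{Related Work}\label{subRelated}

The model and the three theorems that we reprove are due to La Commare et al.~\cite{LTV}, and we know of no other proof of their lower bound. They also observe that, when all integer parts agree, the expected envy of the largest party does not depend on the rule. Our pigeonhole count extends the reason for this, that a large party which is rounded down must be passed by smaller ones, to the whole top half of the fractional parts.

The best-known oblivious rules are those of Grimmett~\cite{Grimmett} and Sampford~\cite{Sampford}; see Correa et al.~\cite{Correa} and Aziz et al.~\cite{Aziz} for the monotonicity properties of the latter. Cembrano et al.~\cite{Cembrano} round quotas at random thresholds, meeting the house size only in expectation. Our envy-free lottery is a rounding of this kind in which the two thresholds are $U$ and $1-U$, so that on our instances the house size is met exactly. This coupling is the method of antithetic variates of Hammersley and Morton~\cite{HM}. Puccetti and Wang~\cite{PW} survey such constant-sum couplings.

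Two other classical ideas appear later. The identity in Section~\ref{subTight} is the relation between inversions and rank sums used by Mann and Whitney~\cite{MW}. Section~\ref{secFlow} applies the standard translation of dynamic programs into flow linear programs, for which see Martin et al.~\cite{MRC}.

\section{Preliminaries}\label{secPrelim}

An instance consists of a house size $H$ and vote counts $p_1,\dots,p_n$. The \emph{standard quota} of party $i$ is $q_i=Hp_i/\sum_j p_j$. Its \emph{floor} (or lower quota) is $f_i=\lfloor q_i\rfloor$, and its \emph{residue} is $r_i=q_i-f_i$. We number the parties so that $r_1\le\dots\le r_n$, and write $k$ for the integer $\sum_i r_i$.

\subsection{Lotteries and Obliviousness}

A \emph{lottery} is a random set $S\subseteq[n]$ such that $|S|=k$ always and $\Pr(i\in S)=r_i$ for every $i$. We say that the parties in $S$ are \emph{selected}. Party $i$ receives $f_i+1$ seats if it is selected and $f_i$ otherwise. An \emph{apportionment rule} assigns a lottery to each instance. It is \emph{oblivious} if instances with the same residue vector get the same distribution of $S$.

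\subsection{Envy}

A party never gets fewer seats than one on a lower floor, so envy arises only within a floor. Following~\cite{LTV}, we say that $i$ \emph{envies} $j$ if
\[
f_i=f_j,\qquad i>j,\qquad i\notin S,\qquad j\in S.
\]
For distinct quotas, this says exactly that $i$ has more votes and fewer seats than $j$. The \emph{envy} of $S$ is the number of such pairs $(i,j)$, and a lottery is \emph{envy-free} if its envy is zero with probability one.

\section{Oblivious Apportionment Rules}\label{secOblivious}

We first prove the quadratic lower bound (Section~\ref{subLower}), and then determine the best constant (Section~\ref{subTight}).

\subsection{Quadratic Envy is Unavoidable}\label{subLower}

\begin{theorem}[{\cite[Section~4.1]{LTV}}, with a larger constant]\label{thmMain}
For every even $n\ge 4$ there is a random $n$-party instance, always with distinct standard quotas, such that:
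\begin{enumerate}[label=\normalfont(\roman*)]
\item\label{itmEF} Every realization admits an envy-free lottery.
\item\label{itmOB} The expected envy of every oblivious rule is at least $n(n-2)/48$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $n=2k$ and take the residues
\[
r_i=\frac13+\frac{i}{3(n+1)},\qquad i\in[n].
\]
They are strictly increasing and less than $2/3$. Call $i$ and $n+1-i$ \emph{partners}; their residues sum to $1$. For each of the $k$ pairs of partners, toss an independent fair coin to put one on floor $1$ and the other on floor $2$. The numbers $q_i=f_i+r_i$ are distinct and sum to $2n$, so they are the standard quotas for $H=2n$ and the integer vote counts $3(n+1)q_i$.

For \ref{itmEF}, fix the coins and draw $U$ uniformly from $[0,1]$. Select the parties on floor $1$ with $r_i>U$, and the parties on floor $2$ with $r_i\ge 1-U$. Party $i$ is selected with probability $r_i$. Exactly one of any two partners is selected, because their residues sum to $1$, so $|S|=k$. On each floor the selected parties are those with the largest residues, so there is no envy.

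For \ref{itmOB}, the residues do not depend on the coins, so the set $S$ drawn by an oblivious rule is independent of the coins. Condition on $S$, and consider a party $k+t\notin S$ with $t\in[k]$. Only $k-t$ parties have a larger residue, so at least $t$ of the $k$ selected parties have a smaller one. At least $t-1$ of these are not its partner. Each of those shares its floor with probability $1/2$, and is then envied by it. Since $\Pr(k+t\notin S)=1-r_{k+t}>1/3$, the expected envy is at least
\[
\sum_{t=1}^{k}\frac13\cdot\frac{t-1}{2}=\frac{k(k-1)}{12}=\frac{n(n-2)}{48}.\qedhere
\]
\end{proof}

The house size is the same in all realizations, so the bound also holds for rules that know $H$. To get an odd number of parties, add one with quota exactly $3$; it is never selected and is alone on its floor.

\subsection{Tightness and Single-Floor Instances}\label{subTight}

There are fewer than $n^2$ pairs of parties, so Theorem~\ref{thmMain} has the right order. To find the constant, we count envy exactly. For a partition $J=\{J_1,\dots,J_L\}$ of $[n]$, let $\sigma_J(S)$ be the number of \emph{inversions}: pairs $i>j$ in a common part with $i\notin S$ and $j\in S$. When $J$ is the partition by floors, $\sigma_J(S)$ is the envy of $S$.

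\begin{lemma}\label{lemCount}
Let $a_j$ be the number of parties $i>j$ in the part containing $j$, and let $K_b=|S\cap J_b|$. For every lottery,
\[
\ee[\sigma_J(S)]=\sum_{j=1}^n a_jr_j-\sum_{b=1}^L\ee\binom{K_b}{2}.
\]
\end{lemma}

\begin{proof}
There are $\sum_{j\in S}a_j$ pairs $i>j$ in a common part with $j\in S$. Exactly $\sum_b\binom{K_b}{2}$ of them also have $i\in S$. Subtract and take expectations.
\end{proof}

For the partition with one part we have $K_1=k$, so every lottery satisfies
\begin{equation}\label{eqSingle}
\ee\,\bigl|\{(i,j): i>j,\ i\notin S,\ j\in S\}\bigr|=\sum_{j=1}^n(n-j)r_j-\binom k2.
\end{equation}
Thus all rules have the same expected envy on a single-floor instance. Since $\sum_jr_j=k$, the right side equals $\frac12k(n-k)+\frac12\sum_jr_j(n-2j+1)$, which is the formula in \cite[Section~3.1]{LTV}.

\begin{proposition}\label{propTight}
The optimal constant in Theorem~\ref{thmMain} is $1/16$, in the following sense:
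\begin{enumerate}[label=\normalfont(\alph*)]
\item\label{itmLow} For every $\delta>0$, the theorem holds with $n(n-2)/16-\delta$ in place of $n(n-2)/48$.
\item\label{itmUp} On any instance, the expected envies of two lotteries differ by at most $n^2/16$. In particular, if an envy-free lottery exists, every lottery has expected envy at most $n^2/16$.
\end{enumerate}
\end{proposition}

\begin{proof}
For \ref{itmLow}, repeat the construction with $r_i=\frac12-\varepsilon+\frac{2\varepsilon i}{n+1}$, for a small rational $\varepsilon>0$. The residues still increase strictly, and those of partners still sum to $1$, so the proof of \ref{itmEF} is unchanged. The expected number of pairs in \eqref{eqSingle} is at least
\[
\Bigl(\frac12-\varepsilon\Bigr)\binom n2-\binom k2=\frac{k^2}{2}-\varepsilon\binom n2.
\]
Pairs of partners contribute at most $\sum_{j\le k}r_j\le k/2$ to this expectation. Under an oblivious rule, each of the other pairs shares a floor with probability $1/2$ given $S$. The expected envy is therefore at least $k(k-1)/4-\frac{\varepsilon}{2}\binom n2$, which exceeds $n(n-2)/16-\delta$ when $\varepsilon$ is small.

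For \ref{itmUp}, let $J$ be the partition by floors and let $m_b=|J_b|$. The mean $\mu_b=\ee[K_b]=\sum_{j\in J_b}r_j$ is the same for all lotteries, and $\ee\binom{K_b}{2}=\frac12(\Var K_b+\mu_b^2-\mu_b)$. By Lemma~\ref{lemCount}, the expected envy equals
\[
C-\frac12\sum_b\Var K_b,
\]
where $C$ depends only on the instance. Now $0\le K_b\le m_b$ and $0\le k-K_b\le n-m_b$, so $K_b$ is confined to an interval of length $\ell_b=\min\{m_b,n-m_b\}$. Its variance is at most its mean squared distance from the midpoint of that interval, so $\Var K_b\le\ell_b^2/4\le m_bn/8$. Hence the expected envy of every lottery lies in $[C-n^2/16,\,C]$.
\end{proof}

\section{Envy Aggregation via Network Flows}\label{secFlow}

We now turn to rules that may use the floors. La Commare et al.~\cite{LTV} minimize any objective of the form $\ee[\psi(\sigma_J(S))]$. This covers expected envy, with $\psi(x)=x$, and the probability that some envy occurs, with $\psi(x)=\ind{x>0}$. They solve the dual of an exponentially large linear program, separating with a two-level dynamic program. We build their recurrence directly into a network, like the one they use to test for envy-freeness. The only outside result we need is that rational linear programs can be solved in polynomial time~\cite{Khachiyan}.

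\begin{theorem}[{\cite[Section~4.3]{LTV}}]\label{thmFlow}
Given an instance, a partition $J$ of $[n]$, and rational values $\psi(0),\dots,\psi(n^2)$, a lottery minimizing $\ee[\psi(\sigma_J(S))]$ can be computed in polynomial time.
\end{theorem}

\begin{proof}
List the parties as $v_1,\dots,v_n$, one part after another and in increasing order within each part. A node $(t,s,c,a)$ records that the first $t$ parties have been decided, $s$ of them were selected, $c$ of those are in the current part, and $a$ inversions have occurred. The source is $(0,0,0,0)$. For $t<n$, the two arcs leaving $(t,s,c,a)$ go to
\[
(t+1,\,s+1,\,c+1,\,a)\quad\text{(select $v_{t+1}$)},\qquad
(t+1,\,s,\,c,\,a+c)\quad\text{(reject $v_{t+1}$)},
\]
except that the third coordinate is reset to $0$ if $v_{t+1}$ ends its part. The sinks are the nodes $(n,k,0,a)$. Keep only the nodes and arcs on source--sink paths; there are $O(n^5)$ of them. These paths correspond bijectively to the sets $S$ of size $k$. A rejected party forms an inversion with each of the $c$ parties selected before it in its part, so the path of $S$ ends at $(n,k,0,\sigma_J(S))$.

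Consider the linear program over nonnegative unit flows from the source to the sinks in which, for each $i$, the arcs that select $i$ carry total flow $r_i$. The cost is $\psi(a)$ per unit entering $(n,k,0,a)$. Every lottery gives a feasible flow of cost $\ee[\psi(\sigma_J(S))]$, by sending the probability of each set along its path. Conversely, the network is acyclic, so a feasible flow splits into source--sink paths: repeatedly take a path of positive flow and subtract its smallest arc value, which empties an arc each time. The path weights form a lottery with the same cost. An optimal flow thus yields an optimal lottery in polynomial time.
\end{proof}

\section{Conclusion}

Two floors with complementary residues can always be rounded without envy, by raising the threshold on one as it falls on the other. A rule that cannot see the floors has no way to do this. Proportionality forces it to invert quadratically many pairs of residues, and about half of those pairs land on a common floor. This accounts for the quadratic cost of obliviousness, including its leading constant.

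\end{document}
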